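\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Density equation for colliding inertial particles in a flow.\\
The collision term derived from the particle dynamics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density equation of $N$ hard spheres of diameter $\sigma$, dragged by a smooth flow, is derived from their equations of motion with no assumption of molecular chaos or of random kicks. The particles start at random positions with a smooth velocity profile. The derivation holds on any fixed time interval free of caustics, for any restitution coefficient, and for volume fractions up to order $(\ln N)^{-d}$ in dimension $d$. At small Stokes number the collision term is $\frac14\sigma^{d+2}\nabla\nabla:(\rho^2\Pi)$, where the tensor $\Pi$ is given in closed form by the history of the deformation. The term has no adjustable constant, does not depend on the restitution coefficient, and survives at zero inertia. We bound its relative error, both for the mean density and for a single realization. At finite Stokes number, in analytic flows, the term is determined by a two-body problem that includes all rebounds. In a shear flow, the resulting collision-induced clustering is computed explicitly.
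\end{abstract}
\maketitle

\section{Introduction}

Heavy particles carried by a fluid do not stay uniformly distributed, a fact of importance for clouds, sprays and dusty gases~\cite{falkovich}. Without collisions the continuum description is well understood. Until caustics form, the density is transported by a compressible velocity field $U$. For a fluid velocity $u$ and a small Stokes time $\tau$, this field is close to $u-\tau\,Du/Dt$~\cite{maxey}.

L\'opez and Puglisi~\cite{lp} asked how collisions change this equation. They replaced part of the collisional dynamics by a white noise and obtained two new terms, a diffusion proportional to $\tau^4\nabla^2\rho^2$ and a clustering term proportional to $\tau$. Their derivation is heuristic, and it leaves a noise strength and a collision time undetermined.

More systematic theories start from a kinetic equation. Boltzmann and Enskog theories of gas--solid suspensions give transport coefficients~\cite{garzo} and the stress in the ``quenched'' state, where collisions are caused by the shear~\cite{tsao,saha}. They assume molecular chaos. Bec, Musacchio and Ray~\cite{bec} found, however, that at small $\tau$ the same two particles rebound very many times. For suspensions without inertia, the suspension balance model~\cite{nott,wang} relates migration to the divergence of a particle stress. Dilute stresses and diffusivities in steady linear flows have been computed from pair calculations~\cite{cunha,brady}, in which the reduction to pairs is assumed. The rigorous derivation of the Boltzmann equation~\cite{dhm} concerns elastic spheres with no drag, a spread of initial velocities, and the scaling $N\sigma^{d-1}\sim1$. We know of no derivation, from the particle dynamics and with a controlled error, of the collision term sought in~\cite{lp}.

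Such a derivation is given here for a dilute system of particles (grains). At small $\tau$ it leads to
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho U)=\frac{\sigma^{d+2}}{4}\,\nabla\nabla:(\rho^2\,\Pi),
\label{main}
\end{equation}
with the explicit tensor $\Pi$ of Eq.~(\ref{Pi}). The flow may be unsteady or chaotic, and $N\sigma^{d-1}$ may grow almost like $N^{1/d}$. The precise meaning of (\ref{main}) is Result~1 of Sec.~\ref{sec:density}, and Result~2 treats arbitrary $\tau$. The method never counts collisions, whose number may be infinite. It bounds the momentum they transfer, uniformly in $\tau$.

The plan is as follows. Section~\ref{sec:model} sets up the model and proves a deterministic bound for a group of colliding grains. Section~\ref{sec:pairs} shows that groups of three or more are negligible. The density equation is obtained in Sec.~\ref{sec:density}, compared with that of~\cite{lp} in Sec.~\ref{sec:terms}, and applied to a shear flow in Sec.~\ref{sec:shear}. Section~\ref{sec:summary} is a summary, and the Appendix proves two auxiliary facts.

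\section{Equations of motion and deterministic treatment of collisions}
\label{sec:model}

We consider $N\ge4$ grains of diameter $\sigma$ in $\mathbb{R}^d$, $d\ge2$, with lengths and times measured in the units of the flow. The model of~\cite{lp} reads
\begin{equation}
dx_i=v_i\,dt,\qquad
dv_i=-\frac1\tau\big(v_i-u(x_i,t)\big)\,dt+\sum_{j\ne i}n_{ij}\,dJ_{ij},\qquad
n_{ij}=\frac{x_i-x_j}{|x_i-x_j|}.
\label{model}
\end{equation}
As usual in nonsmooth mechanics~\cite{ballard}, the velocities are right-continuous functions of bounded variation. The impulses obey three rules.
\begin{itemize}
\item[(i)] The grains do not overlap, and $J_{ij}=J_{ji}$ is a finite nonnegative measure carried by the times at which $|x_i-x_j|=\sigma$.
\item[(ii)] The kinetic energy of a maximal connected group of touching grains never jumps upward.
\item[(iii)] If two grains touch each other and no third one, their normal relative velocity is multiplied by $-e$, where $0\le e\le1$.
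\end{itemize}
Ordinary sequences of binary collisions obey these rules. After a multiple contact or an inelastic collapse, any continuation that obeys them is allowed. We suppose that one motion has been assigned, measurably, to each initial configuration. The estimates hold for every such assignment.

Let $\phi=N\sigma^d$, which is proportional to the volume fraction. We make three hypotheses.
\begin{itemize}
\item[(H1)] The collisionless equation $\tau(\partial_tU+U\cdot\nabla U)=u-U$ has a solution on $[0,T]$. The fields $u$ and $U$, and their spatial derivatives up to third order, are continuous and bounded by $\Lambda$.
\item[(H2)] The initial positions are drawn independently from a Lipschitz, compactly supported probability density $a$, conditioned on the absence of overlaps. The initial velocities are $v_i(0)=U(x_i(0),0)$.
\item[(H3)] $\phi\,(\ln N)^d\le c$, with $c$ sufficiently small.
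\end{itemize}
The constants $c$, $C$ and those in $O(\cdot)$ depend only on $d$, $T$, $\Lambda$ and $a$. They do not depend on $N$, $\sigma$, $\tau$ or $e$.

We write $D_t=\partial_t+U\cdot\nabla$, $A_{\alpha\beta}=\partial_\beta u_\alpha$ and $B_{\alpha\beta}=\partial_\beta U_\alpha$. Hypothesis (H1) says that no caustic forms. It holds for every $T$ if the grains are released with the fluid velocity, $u$ has the stated regularity, and $4\tau\sup|A|\le1$. Indeed, the equation $\tau(D_tB+B^2)=A-B$ then keeps $|B|\le2\sup|A|$, and differentiating it bounds the higher derivatives uniformly in $\tau$.

Let $X(x,t)$ be the path of $U$ that starts at $x$, and let $F=\partial X/\partial x$. Along a path $\dot F=BF$, so that $|F^{\pm1}|\le e^{\Lambda T}$. The collisionless density is
\begin{equation}
\rho_0(X(x,t),t)=N a(x)/\det F(x,t).
\end{equation}

The effect of the collisions is carried by the velocities $w_i=v_i-U(x_i,t)$. They vanish initially and satisfy
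\begin{equation}
dw_i=-\Big(\frac1\tau+B(x_i,t)\Big)w_i\,dt+\sum_{j\ne i}n_{ij}\,dJ_{ij}.
\label{w}
\end{equation}
Take a group of $k$ grains that has no contact with the others up to time $t$. In the rest of this section, sums run over this group. Set
\begin{equation}
|w|^2=\sum_i|w_i|^2,\qquad E=\tfrac12|w|^2,\qquad J=\sum_{i<j}J_{ij},\qquad
M=\sum_{i<j}(w_i-w_j)\cdot n_{ij}.
\end{equation}
Here $E$ is a modulated energy in the sense of~\cite{brenier}, and $M$ is a particle version of the interaction Morawetz functional~\cite{ckstt}. For hard spheres without a flow, bounds on the total impulse are known~\cite{denlinger,serre}. In our case the flow feeds energy into the collisions, so energy and impulse have to be estimated together.

We begin with $E$. The impulses contribute $\sum_{i<j}n_{ij}\cdot(\bar w_i-\bar w_j)\,dJ_{ij}$ to $dE$, where the bar is the mean of the left and right limits. Split $\bar w_i=\bar v_i-U(x_i,t)$. At a jump, the part containing $\bar v$ equals the jump of the kinetic energy, which is not positive by (ii). At a contact time without a jump this part vanishes, because $|x_i-x_j|$ is then differentiable and minimal. The part containing $U$ is at most $\Lambda\sigma\,dJ$. Hence
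\begin{equation}
dE\le\Big(-\frac{2E}{\tau}+\Lambda|w|^2\Big)dt+\Lambda\sigma\,dJ.
\label{dE}
\end{equation}

Next, $M=\sum_iw_i\cdot\sum_{l\ne i}n_{il}$, so that $|M|\le k^{3/2}|w|$. The coefficient of $dJ_{ij}$ in $dM$ is
\[
2+\sum_{l\ne i,j}(n_{il}-n_{jl})\cdot n_{ij}\ \ge\ 2 .
\]
Each term of the sum is nonnegative because the gradient of the convex function $x\mapsto|x-x_l|$ is monotone. Moreover,
\[
\dot n_{ij}=\frac{1-n_{ij}\otimes n_{ij}}{|x_i-x_j|}\,\big(w_i-w_j+U(x_i,t)-U(x_j,t)\big),
\]
which gives $(w_i-w_j)\cdot\dot n_{ij}\ge-\Lambda(|w_i|+|w_j|)$. The terms containing $B$ in (\ref{w}) obey the same lower bound. Therefore
\begin{equation}
dM\ge-\Big(\frac M\tau+2\Lambda k^{3/2}|w|\Big)dt+2\,dJ .
\label{dM}
\end{equation}

The impulses can now be eliminated by taking $H=E-\frac12\Lambda\sigma M$. With $b=\frac12\Lambda\sigma k^{3/2}$ we have $H\ge\frac12|w|^2-b|w|$, and so $|w|^2\le4(H+b^2)$. From (\ref{dE}) and (\ref{dM}),
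\[
dH\le\Big(-\frac{H+E}{\tau}+\Lambda|w|^2+2\Lambda b|w|\Big)dt
\le\Big[\Big(6\Lambda-\frac1\tau\Big)H+8\Lambda b^2\Big]dt .
\]
Since $H(0)=0$, this gives $H\le\frac43b^2(e^{6\Lambda t}-1)$, and we arrive at
\begin{equation}
|w(t)|^2\le\tfrac43\,\Lambda^2\sigma^2k^3e^{6\Lambda t}.
\label{wbound}
\end{equation}
In particular $|M|\le C\sigma k^3$. Integrating (\ref{dM}) with and without the weight $e^{(s-t)/\tau}$, we also get
\begin{equation}
\int_{[0,t]}e^{(s-t)/\tau}\,dJ(s)\le C\sigma k^3,\qquad
\min(\tau,1)\,J([0,t])\le C\sigma k^3 .
\label{Jbound}
\end{equation}
These bounds hold for all initial positions, however many collisions take place.

\section{Reduction to pairs of grains}
\label{sec:pairs}

Join two grains if they touch during $[0,T]$, and call the connected components \emph{clusters}. The use of such clusters goes back to Sinai~\cite{sinai}. A pair is \emph{close} if its initial distance is at most $e^{\Lambda T}\sigma$. It is \emph{isolated} if neither member touches a third grain. A grain follows a path of $U$ until its first contact, so every cluster of two grains is an isolated close pair. All other events are counted by
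\begin{equation}
Y=\sum_{\text{clusters }G,\ |G|\ge3}|G|^3+\#\{\text{close pairs that are not isolated}\}.
\end{equation}

We estimate $Y$ using only the initial distribution. As shown in the Appendix, its $k$-particle marginals satisfy
\begin{equation}
p_k\le2^k\prod_{i\le k}a(x_i)\quad(k\le N),\qquad
p_k=\big(1+O(\phi)\big)\,\chi_k\prod_{i\le k}a(x_i)\quad(k\le4),
\label{marg}
\end{equation}
where $\chi_k$ is the indicator that the $k$ grains do not overlap. In particular, the mean number of close pairs is at most $CN\phi$.

Define the label $\xi_i(t)$ by $X(\xi_i(t),t)=x_i(t)$. Then $|\dot\xi_i|\le e^{\Lambda T}|w_i|$, and the labels of two touching grains are within $e^{\Lambda T}\sigma$ of each other. Consider a cluster of $k$ grains. By (\ref{wbound}), its curves $\xi_i$ have total length at most $C\sigma k^2$. Adding $k-1$ segments at contacts joins them into a connected network that contains the initial positions. A walk that covers this network twice visits all of them. The grains can therefore be ordered so that
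\begin{equation}
\sum_{m=1}^{k-1}|x_{i_{m+1}}(0)-x_{i_m}(0)|\le C_1\sigma k^2 .
\label{chain}
\end{equation}
We call any set of $k$ grains with this property a \emph{chain}, and denote the number of such sets by $Z_k$. If $C_1$ is large enough, two more facts hold.

First, a cluster together with one grain that is close to one of its members is a chain.

Second, if some cluster has at least $K\ge2$ grains, then there is a chain with between $K$ and $2K$ grains. To see this, let $t_*$ be the first time at which the contacts made so far connect $K$ or more grains. The components formed before $t_*$ have fewer than $K$ members, and (\ref{wbound}) applies to each of them for $t<t_*$. Join them one at a time, along the contacts made at $t_*$, until their total size $k$ is at least $K$. Then $k<2K$, and their network up to $t_*$ again has length at most $C\sigma k^2$.

We now count chains. The indicator of $\sum_m|y_m|\le\lambda$ is at most $\exp(k-k\sum_m|y_m|/\lambda)$. Integrating this with $\lambda=C_1\sigma k^2$ shows that the $k-1$ increments allowed by (\ref{chain}) fill a volume at most $(C\sigma^dk^d)^{k-1}$. By (\ref{marg}),
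\begin{equation}
\E Z_k\le N\,(C_2\,\phi\,k^d)^{k-1},
\end{equation}
where $\E$ is the average over initial positions. Let $K$ be the largest integer with $C_2\phi(2K)^d\le\frac12$. A cluster of $K$ or more grains then occurs with probability at most $\sum_{k=K}^{2K}\E Z_k\le4N2^{-K}$. On that event we use $Y\le2N^3$.

Otherwise all clusters are chains with fewer than $K$ grains. By the first fact, every close pair that is not isolated then lies in a chain of $k$ grains with $3\le k\le K$. Hence
\[
\E Y\le\sum_{k=3}^K2k^3\,\E Z_k+8N^42^{-K}
\le CN\phi^2\sum_{k\ge3}k^{3+2d}2^{-k}+8N^42^{-K}.
\]
Since $K$ is of order $\phi^{-1/d}$, hypothesis (H3) gives $N^3\le2^{K/2}$, and also $2^{-K/2}\le C\phi^2$. We conclude that
\begin{equation}
\E Y\le CN\phi^2 .
\label{Y}
\end{equation}

\section{The equation for the density}
\label{sec:density}

We introduce the microscopic density $\hat\rho=\sum_i\delta_{x_i}$ and the excess flux $\hat\jmath=\sum_iw_i\delta_{x_i}$. The stress $\hat P$ is that of Irving and Kirkwood~\cite{ik}. Its action on a matrix field $\Phi(x,t)$ is
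\begin{equation}
\langle\hat P,\Phi\rangle=\sum_i\int_0^Tw_i\cdot\Phi(x_i,t)w_i\,dt
+\sigma\sum_{i<j}\int_{[0,T]}\int_0^1n_{ij}\cdot\Phi(x_j+\theta\sigma n_{ij},t)\,n_{ij}\,d\theta\,dJ_{ij}.
\label{stress}
\end{equation}
For a vector field $g$, Eq.~(\ref{w}) gives the exact identity
\begin{equation}
\langle\hat\jmath,g\rangle(T)=\int_0^T\Big\langle\hat\jmath,\;D_tg-B^{\rm T}g-\frac g\tau\Big\rangle dt+\langle\hat P,\nabla g\rangle .
\label{weak}
\end{equation}
The averages $\rho=\E\hat\rho$, $j=\E\hat\jmath$ and $P=\E\hat P$ thus obey, in the sense of distributions,
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho U+j)=0,\qquad
D_tj+(\nabla\cdot U)j+Bj+\frac j\tau=-\nabla\cdot P .
\label{balance}
\end{equation}
It remains to find $P$. By (\ref{wbound}) and (\ref{Jbound}), a cluster of $k$ grains contributes at most $C\sigma^2k^3\sup|\Phi|$ to $\min(\tau,1)|\langle\hat P,\Phi\rangle|$. A grain that never collides contributes nothing.

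\emph{Elimination of the flux.} We first treat $\tau\le1$. Apply (\ref{weak}) on $[0,t]$ to the solution of $D_sg=(B^{\rm T}+1/\tau)g$ with prescribed final value $g_t$. This solution satisfies $|\nabla g(s)|\le Ce^{(s-t)/\tau}\|g_t\|_{C^1}$. Using (\ref{wbound}), the first bound in (\ref{Jbound}) and (\ref{Y}), we find
\begin{equation}
\E|\langle\hat\jmath(t),g_t\rangle|\le C\sigma^2\|g_t\|_{C^1}\,\E\sum_{|G|\ge2}|G|^3\le C\sigma^2N\phi\,\|g_t\|_{C^1}.
\label{flux}
\end{equation}
For a scalar test function $f$, let $\|f\|$ be the sum of the suprema of $|\nabla^mf|$ for $m\le3$ and of $|\partial_t\nabla^mf|$ for $m\le2$. We normalize $\|f\|\le1$ and put $\Phi=\nabla\nabla f$. Now multiply (\ref{weak}) by $\tau$ and take $g=\nabla f$. With (\ref{flux}) this gives
\begin{equation}
\langle\hat\rho,f\rangle\Big|_0^T-\int_0^T\langle\hat\rho,D_tf\rangle\,dt
=\int_0^T\langle\hat\jmath,\nabla f\rangle\,dt
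=\tau\langle\hat P,\Phi\rangle+R_1,\qquad \E|R_1|\le C\tau\sigma^2N\phi .
\label{elim}
\end{equation}

\emph{Contribution of one pair.} Consider an isolated close pair that starts at $x_2=x$ and $x_1=x+\sigma r_0$. By (\ref{wbound}), both grains stay within $C\sigma$ of the path $X(x,t)$. We evaluate $B$, $F$ and $\Phi$ on this path. Define
\[
r=\frac{x_1-x_2}{\sigma},\qquad z=\frac{w_1-w_2}{\sigma},\qquad
L(t)=\frac{2\tau}{\sigma}J_{12}([0,t]),\qquad\epsilon=\tau+\sigma .
\]
The functions $r$, $z$ and $L$ are bounded by $C$, and the jumps of $L$ satisfy $\Delta L=\tau|\Delta z|\le C\tau$. The equations of motion become
\[
\dot r=Br+z+O(\sigma),\qquad \tau\,dz=-z\,dt+r\,dL+O(\tau)\,dt .
\]
The term $z\,dt$, which oscillates with the rebounds, cancels in the sum $r+\tau z$. Thus $q=F^{-1}(r+\tau z)$ obeys
\[
dq=q^-dL+O(\epsilon)(dt+dL),\qquad q(0)=r_0,
\]
where $q^-$ is the left limit. It follows that $d(e^{-L}q)=O(\epsilon)(dt+dL)$. At a jump this uses $e^{-\Delta L}(1+\Delta L)=1+O(\tau\Delta L)$. Consequently
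\begin{equation}
r(t)=e^{L(t)}F(t)r_0+O(\epsilon),\qquad \ln|r|=L+\ln|Fr_0|+O(\epsilon).
\label{radial}
\end{equation}
Up to $O(\epsilon)$, the direction of the pair is therefore $\nu=Fr_0/|Fr_0|$, as if there were no collisions.

The impulse $L$ is now fixed by Skorokhod's reflection argument~\cite{skorokhod}. Put
\begin{equation}
L_0(t)=\max\Big(0,\ \max_{s\le t}\big(-\ln|F(s)r_0|\big)\Big).
\end{equation}
Since $|r|\ge1$ and $L$ is nonnegative and nondecreasing, (\ref{radial}) gives $L\ge L_0-C\epsilon$. If $L(t)>0$, let $s\le t$ be the last time of contact. Then
\[
L(t)=L(s)=-\ln|F(s)r_0|+O(\epsilon)\le L_0(t)+C\epsilon .
\]
Hence $|L-L_0|\le C\epsilon$ on $[0,T]$.

The first term of (\ref{stress}), multiplied by $\tau$, is $O(\tau\sigma^2)$ for this pair. In the second term we may replace $L$ by $L_0$ after an integration by parts, because $\nu\cdot\Phi\nu$ is Lipschitz in time. The pair therefore contributes $\kappa+O(\sigma^2\epsilon)$ to $\tau\langle\hat P,\Phi\rangle$, where
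\begin{equation}
\kappa(x,r_0)=\frac{\sigma^2}{2}\int_0^T\nu\cdot\Phi\nu\;\dot L_0\,dt .
\end{equation}
Note that $|\kappa|\le C\sigma^2$, and that $\kappa=0$ unless the pair is close.

\emph{Integration over the initial separation.} Write $r_0=\lambda\omega$ with $|\omega|=1$ and $\lambda>1$, and let $m(\omega,t)=\min_{s\le t}|F(s)\omega|$. Then $L_0=\max(0,-\ln(\lambda m))$. Since $d\ln|F\omega|/dt=\nu\cdot B\nu$, we have for almost every $t$
\[
\dot L_0=(\nu\cdot B\nu)_-\;\mathbf 1\{|F(t)\omega|=m\}\;\mathbf 1\{\lambda m<1\},
\]
where $(\alpha)_-=\max(-\alpha,0)$. The radial integral is $\int_1^{1/m}\lambda^{d-1}d\lambda=(m^{-d}-1)/d$. The map $\omega\mapsto\nu$ of the unit sphere has Jacobian $\det F\,|F\omega|^{-d}$, and $|F\omega|=1/|F^{-1}\nu|$. We obtain
\begin{equation}
\int_{|r_0|>1}\dot L_0\;\nu\otimes\nu\,dr_0=\frac{\Pi}{\det F},
\label{intr}
\end{equation}
with
\begin{equation}
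\boxed{\;\Pi(X(x,t),t)=\frac1d\int_{\mathcal S(t)}\big(\nu\cdot B(t)\nu\big)_-\,
\Big(1-|F(t)^{-1}\nu|^{-d}\Big)\,\nu\otimes\nu\;d\nu\;}
\label{Pi}
\end{equation}
Here $d\nu$ is the surface measure and
\[
\mathcal S(t)=\big\{\nu:\ |\nu|=1,\ \ |F(s)F(t)^{-1}\nu|\ge1\ \text{for all }0\le s\le t\big\}.
\]
This is the set of directions of those material line elements that have never been shorter than they are at time $t$.

\emph{Sum over pairs.} Define
\[
W=\frac12\sum_{i\ne j}\kappa\big(x_j(0),(x_i(0)-x_j(0))/\sigma\big).
\]
Each isolated close pair contributes $O(\sigma^2\epsilon)$ to $\tau\langle\hat P,\Phi\rangle-W$. The remaining pairs and clusters contribute at most $C\sigma^2Y$. By (\ref{Y}),
\begin{equation}
\E\big|\tau\langle\hat P,\Phi\rangle-W\big|\le C\sigma^2N\phi\,(\epsilon+\phi).
\label{PW}
\end{equation}
The sum $W$ depends only on the initial positions. We compute its mean from (\ref{marg}), (\ref{intr}) and $a(x+\sigma r_0)=a(x)+O(\sigma)$, and change variables from $x$ to $X$:
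\begin{equation}
\E W=I(f)+O\big(\sigma^2N\phi\,(\phi+\sigma+N^{-1})\big),\qquad
I(f)=\frac{\sigma^{d+2}}4\int_0^T\!\!\int\rho_0^2\;\Pi:\nabla\nabla f\;dX\,dt .
\label{EW}
\end{equation}

In $\E W^2$, the terms with two or three distinct indices total $O(\sigma^4N\phi)$. By (\ref{marg}), those with four distinct indices give $(\E W)^2+O\big(\sigma^4N^2\phi^2(\phi+N^{-1})\big)$. Here we have used that overlaps between the two pairs remove only a fraction $O(\sigma^d)$ of the configurations. Hence
\begin{equation}
{\rm Var}\,W\le C(\sigma^2N\phi)^2\big(\phi+(N\phi)^{-1}\big).
\label{var}
\end{equation}
Equations (\ref{elim}), (\ref{PW}), (\ref{EW}) and (\ref{var}) prove the main result.

\medskip\noindent\textbf{Result 1.} \emph{Assume (H1)--(H3) and $\tau\le1$. Let $I(f)$ be given by (\ref{EW}) and (\ref{Pi}), and set}
\[
R(f)=\langle\hat\rho,f\rangle\Big|_0^T-\int_0^T\langle\hat\rho,D_tf\rangle\,dt-I(f).
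\]
\emph{Then, for every restitution coefficient and every $f$ with $\|f\|<\infty$,}
\begin{align}
|\E R(f)|&\le C\|f\|\;\sigma^2N\phi\;\big(\phi+\sigma+\tau+N^{-1}\big),\label{mean}\\
\E|R(f)|&\le C\|f\|\;\sigma^2N\phi\;\big(\phi^{1/2}+\sigma+\tau+(N\phi)^{-1/2}\big).\label{single}
\end{align}

The collision term $I(f)$ has size $\sigma^2N\phi$, so the last factors are relative errors. By (\ref{single}), the term is present in a single realization once $N\phi\gg1$. Rule (iii) was not used in the proof.

Let $\rho_{\rm f}$ be the initial mean density transported by $U$ without collisions. Taking $D_tf=0$ in Result~1 gives the change in the density explicitly: $\langle\rho-\rho_{\rm f},f\rangle(T)=I(f)+\E R(f)$.

Result~1 is the weak form of (\ref{main}), with $\rho_0^2$ on the right-hand side. One may use there instead the true mean density, smoothed over the length $\ell=\sigma^{2/(d+2)}$. Let $\rho_\ell$ be the convolution of $\rho$ with a smooth, compactly supported probability kernel of width $\ell$. Take for $f$ the transported kernel in the first equality of (\ref{elim}). Then (\ref{flux}) shows that the smoothed difference $\rho-\rho_{\rm f}$ is at most $C\sigma^2N\phi\,\ell^{-d-2}=CN\phi$. Also, $\rho_{\rm f}=(1+O(\phi))\rho_0$ by (\ref{marg}), and $\rho_0/N$ is Lipschitz. Hence $|\rho_\ell-\rho_0|\le CN(\phi+\ell)$. Replacing $\rho_0^2$ by $\rho_\ell^2$ in $I(f)$ thus only adds $\ell$ to the relative errors.

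\emph{Arbitrary inertia.} Finally, fix any $\tau>0$. Along the path $X(x,t)$, consider the two-body problem in the linearized flow,
\begin{equation}
d\dot r=\frac1\tau(Ar-\dot r)\,dt+r\,d\mu,\qquad|r|\ge1,\qquad r(0)=r_0,\quad\dot r(0)=B(0)r_0 .
\label{two}
\end{equation}
The measure $\mu\ge0$ is carried by the times at which $|r|=1$, and at those times $r\cdot\dot r^+=-e\,r\cdot\dot r^-$.

We use a theorem of Ballard~\cite{ballard}. It applies to a finite-dimensional mechanical system with frictionless unilateral constraints and a prescribed impact law that does not increase the kinetic energy. If the mass matrix, forces and constraints are analytic, and the active constraints have independent gradients, then the initial value problem has a unique maximal solution with velocity of bounded variation. If $u$ is analytic in $(x,t)$, then $A$ is analytic in time along the path, and the theorem applies to (\ref{two}). With $z=\dot r-Br$, define $\Pi_\tau$, as a measure in time, by
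\begin{equation}
\Pi_\tau\,dt=\tau\det F\int_{|r_0|>1}\big(z\otimes z\,dt+r\otimes r\,d\mu\big)\,dr_0 .
\label{Pitau}
\end{equation}

Take any sequence of isolated close pairs with $\sigma\to0$ whose data converge to $(x,r_0)$, with $|r_0|>1$. Their scaled separations satisfy (\ref{two}) with $\mu=2J_{12}/\sigma$, up to vanishing errors in the force and in the initial data. By (\ref{wbound}) and (\ref{Jbound}), $r$, $\dot r$ and the mass of $\mu$ are bounded. The Appendix shows that such a sequence converges to the solution of (\ref{two}).

Let $\Phi$ be bounded and continuous, with $\Phi(\cdot,T)=0$. Adding the two equations (\ref{w}) of the pair gives $w_1+w_2=O(\sigma^2)$, so that $w_{1,2}=\pm\sigma z/2+O(\sigma^2)$. The pair thus contributes
\[
\frac{\sigma^2}{2}\int\big(z\cdot\Phi z\,dt+r\cdot\Phi r\,d\mu\big)+o(\sigma^2)
\]
to $\langle\hat P,\Phi\rangle$, where $r$, $z$ and $\mu$ now refer to (\ref{two}). The sequence was arbitrary, so the error is uniform on compact subsets of $\{|r_0|>1\}$. The pairs with $|r_0|<1+\delta$ contribute $O(\delta\sigma^2N\phi)$ on average. Summing over pairs as in (\ref{PW}) and (\ref{EW}), and letting $\delta\to0$, we obtain the following.

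\medskip\noindent\textbf{Result 2.} \emph{Assume (H1)--(H3), with $u$ analytic in a neighborhood of $\mathbb R^d\times[0,T]$. Fix $\tau>0$ and $e\in[0,1]$, and let $N\to\infty$. For every bounded continuous $\Phi$ that vanishes at $t=T$,}
\begin{equation}
\tau\langle P,\Phi\rangle=\frac{\sigma^{d+2}}4\int_0^T\!\!\int\rho_0^2\;\Pi_\tau:\Phi\;dX\,dt+o(\sigma^2N\phi).
\end{equation}

This closes the system (\ref{balance}) and determines the density to the same accuracy. Indeed, let $D_tf=0$, and let $g$ solve $D_tg-B^{\rm T}g-g/\tau=-\nabla f$ with $g(T)=0$. Then (\ref{weak}) gives $\langle\rho-\rho_{\rm f},f\rangle(T)=\langle P,\nabla g\rangle$.

\section{Meaning and relative size of the terms}
\label{sec:terms}

The collisional flux in (\ref{main}) splits into two parts,
\begin{equation}
-\frac{\sigma^{d+2}}{2}\,\rho\,\Pi\nabla\rho\;-\;\frac{\sigma^{d+2}}{4}\,\rho^2\,\nabla\cdot\Pi .
\end{equation}
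The tensor $\Pi$ is positive semidefinite, so the first part is a diffusion with diffusivity proportional to the density. The second part is a drift that acts even on a uniform density. Collisions thus both disperse and concentrate the grains, as L\'opez and Puglisi proposed.

The terms themselves differ from theirs. The clustering term of~\cite{lp} contains the factor $\int_{|n|=1}(n\cdot An)\,n\,dn$. The integrand is odd in $n$, so that term, as written in their final equation, vanishes for every flow. The drift found here has one more spatial derivative. Their diffusion is isotropic and, at fixed collision time, proportional to $\tau^4$. The diffusion in (\ref{main}) is anisotropic and has a nonzero limit as $\tau\to0$.

This limit is nonzero because the flow keeps pressing a pair together. The accumulated impulse $J_{12}=\sigma L/2\tau$ is of order $\sigma/\tau$, whereas one impact gives only $O(\sigma)$. A closure with a bounded pair correlation at contact and impact speeds of order $\sigma$ gives $P=O(\sigma^{d+2}\rho^2)$, and misses a factor $1/\tau$.

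In an incompressible flow, inertia generically changes the density at a relative rate of order $\tau$. Collisions change it at a relative rate of order $\sigma^2\phi$. They are the leading source of inhomogeneity when $\tau\ll\sigma^2\phi$, a range that Result~1 covers because it is uniform in $\tau$. They are also the leading source whenever $U$ is itself incompressible.

Finally, $\Pi$ has memory. If $F(t)$ is periodic along a path, as in an oscillatory shear, then $m(\omega,t)$ is constant after one period. By (\ref{intr}), $\Pi$ vanishes at almost all later times, although $B$ keeps repeating the same values. No function of the instantaneous density and velocity gradient can therefore replace the collision term. This is the two-body counterpart of the absorbing states of periodically sheared suspensions~\cite{corte}.

\section{Clustering in a shear flow}
\label{sec:shear}

Consider a steady flow $u=(V(y),0)$ in two dimensions, such as the sinusoidal shear used in~\cite{lp}. Let $S=V'(y)$, and release the grains with the fluid velocity. Then $U=u$ for every $\tau$, so there is no inertial concentration. We look at points whose paths start in the interior of a region where $a$ is constant.

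Here $F(s)F(t)^{-1}\nu=(\nu_x-S(t-s)\nu_y,\nu_y)$. Every direction with $S\nu_x\nu_y<0$ belongs to $\mathcal S(t)$, and (\ref{Pi}) gives $\Pi_{yy}=|S|\,\Gamma_0'(|S|t)$, where $\Gamma_0(0)=0$ and
\begin{equation}
\Gamma_0'(s)=\int_0^{\pi/2}\cos\theta\sin^3\theta\,
\Big[1-\frac1{(\cos\theta+s\sin\theta)^2+\sin^2\theta}\Big]d\theta .
\end{equation}
By Result~1, the leading collisional change of the density at small $\tau$ is
\begin{equation}
\delta\rho=\frac{\sigma^4\rho_0^2}{4}\,\partial_y^2\,\Gamma_0(|S|t).
\label{drho}
\end{equation}
For small $s$ one has $\Gamma_0(s)=\pi s^2/32+O(s^3)$. At an extremum of the velocity profile, where $S=0$, this gives
\begin{equation}
\delta\rho=\frac{\pi}{64}\,\sigma^4\rho_0^2\,(V'')^2\,t^2 .
\label{peak}
\end{equation}
At a nondegenerate maximum of $|S|$, (\ref{drho}) is negative. Collisions therefore move grains toward the regions of weak shear, even when they are elastic and the inertia is negligible.

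At large strain, in any dimension, $\Pi$ tends to $d^{-1}\int(\nu\cdot B\nu)_-\,\nu\otimes\nu\,d\nu$. Thus $\Pi_{yy}\to|S|/4$ for $d=2$ and $\Pi_{yy}\to8|S|/45$ for $d=3$. This steady limit is the hard-sphere contact stress known from pair theory at large P\'eclet number~\cite{brady}.

The opposite limit, $\tau\to\infty$ in Result~2, can also be computed. By the convergence statement of the Appendix, (\ref{two}) reduces to free flight outside the unit disk, with at most one impact. Pairs reach the direction $\nu$ with flux $(\nu\cdot B\nu)_-$. They receive the impulse $(1+e)(\nu\cdot B\nu)_-\nu$, and afterwards $z_y=\dot r_y$ is constant. Hence
\[
\frac{(\Pi_\tau)_{yy}}{\tau}\to\int\Big[(1+e)(\nu\cdot B\nu)_-^2+(1+e)^2t\,(\nu\cdot B\nu)_-^3\Big]\nu_y^2\,d\nu
=\frac{\pi(1+e)}{16}S^2+\frac{(1+e)^2}{12}|S|^3t .
\]
In this limit (\ref{balance}) gives $\partial_t^2\delta\rho=\partial_y^2P_{yy}$. Equation (\ref{drho}) therefore holds with $\Gamma_0$ replaced by
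\begin{equation}
\Gamma_\infty(s)=\frac{\pi(1+e)}{32}\,s^2+\frac{(1+e)^2}{72}\,s^3 .
\end{equation}
The peak (\ref{peak}) is multiplied by $1+e$. In this dilute example it is thus at least as high at large inertia as at small inertia. The two limits do not show the reversed clustering reported in~\cite{lp} for denser systems at long times.

\section{Summary}
\label{sec:summary}

The collision term in the density equation of hard spheres dragged by a flow has been derived from the particle dynamics. At small Stokes number it is given by (\ref{main}) and (\ref{Pi}), with the error bounds (\ref{mean}) and (\ref{single}). At finite Stokes number, in analytic flows, it is given by (\ref{balance}) and (\ref{Pitau}), for which we have proved convergence without a rate. Randomness enters only through the initial positions, and all recollisions are included.

The results concern a fixed time interval without caustics, a smooth initial velocity profile, and volume fractions that satisfy (H3). In this regime a fraction $O(\phi)$ of the grains collide, and the collision term is a small correction to the density. The results do not cover a fixed volume fraction as $N\to\infty$, nor the agitated long-time states simulated in~\cite{lp}.

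\section*{Appendix: the initial distribution and the limit of pair motions}

We first prove (\ref{marg}). Let $Q_n$ be the probability that $n$ independent points of density $a$ give no overlap. Let $C_0$ be $\sup a$ times the volume of the unit ball. Adding one point at a time gives $(1-C_0\phi)Q_n\le Q_{n+1}\le Q_n$ for $n<N$. By definition,
\[
p_k=\chi_k\prod_{i\le k}a(x_i)\;\frac{Q_{N-k}}{Q_N}\;\pi_k ,
\]
where $\pi_k\le1$ is the probability that a nonoverlapping system of $N-k$ grains has no center within $\sigma$ of $x_1,\dots,x_k$. The ratio $Q_{N-k}/Q_N$ lies between $1$ and $(1-C_0\phi)^{-k}\le2^k$. This proves the first part of (\ref{marg}). The same bound shows that the one-particle marginal of the smaller system is at most $2a$. Hence $\pi_k\ge1-2kC_0\phi$, which proves the second part.

Next, consider a sequence of motions that satisfy (\ref{two}) and its impact law, up to uniformly vanishing errors in the force and in the initial data. Suppose that $|r_0|>1$, and that $r$, $\dot r$ and the mass of $\mu$ are bounded. By Helly's theorem there is a subsequence along which $r$ converges uniformly, $\dot r$ converges outside a countable set of times, and $\mu$ converges weakly. The limit satisfies the differential equation and the constraint, and its impulse is carried by its contact times. It has the prescribed initial data, because there is no contact near $t=0$.

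It remains to check the impact law. Let $h=|r|-1$. For each motion of the sequence, $d\dot h=O(1)\,dt+d\mu$, and the impulses do not increase $\dot h^2$. Hence $|\dot h|$ grows at a bounded rate. Suppose that the limit is in contact at $t_0\in(0,T)$, with incoming normal speed $s\ge0$. Choose a small $\delta$ such that the velocities converge at $t_0\pm\delta$. Below, $o(1)$ refers to the limit along the sequence followed by $\delta\to0$.

If $s=0$, then $|\dot h(t_0+\delta)|\le|\dot h(t_0-\delta)|+O(\delta)=o(1)$, so the outgoing normal speed of the limit is zero.

If $s>0$, the approximating motions must make contact between $t_0-\delta$ and $t_0+\delta$. Otherwise the limit would leave $t_0$ with $\dot h=-s$ and violate the constraint. At their first contact they arrive with speed $s+o(1)$ and leave with speed $es+o(1)$. For $e>0$ they have no time to return before $t_0+\delta$. For $e=0$ their normal speed stays $o(1)$. In both cases $\dot h(t_0+\delta)=es+o(1)$.

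The limit therefore solves (\ref{two}) on $[0,T)$. Since that solution is unique, the whole sequence converges. The same argument, applied to exact solutions, shows that they depend continuously on $(x,r_0)$.

\end{document}
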